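\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\OPT}{\mathrm{OPT}}
\allowdisplaybreaks

\title{\bf Constant-Factor Adaptive Ranking with Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In adaptive ranking, items with independent random states are probed one at a time, and each user waits until the probed items reach her utility threshold. The goal is to minimize the expected total waiting time. For submodular utilities, the best possible approximation ratio is logarithmic in the range of the utilities. To our knowledge, no better bound was known for additive utilities. We give a deterministic polynomial-time policy that is a $36$-approximation to the optimal adaptive policy, for arbitrary nonnegative additive utilities, costs, and user weights. The policy adapts Residual-Budget Greedy, a rule for proportional participatory budgeting, and solves no linear program. The same method gives a constant ratio for minimizing the average time needed to evaluate linear threshold queries over shared variables. When each user has up to $d$ additive requirements, we approximate the $p$-th moment of the waiting time within $(O(p\log 2d))^p$.
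\end{abstract}

\section{Introduction}
\label{sec:intro}

Adaptive ranking is the problem of deciding which uncertain item to inspect next when many users are waiting for the results. In a stream-processing system, for example, several queries share a collection of expensive filters, and a query is answered once the filters evaluated so far determine it. In the simplest model, one relevant item is enough for a user. Often she needs more, such as $k$ relevant results, or tests whose scores add up to a threshold. Additive utilities express these requirements. They also make the next item harder to choose. An item may bring many users closer to their thresholds without releasing any of them, and the value of that progress depends on outcomes that have not yet been seen.

Without uncertainty, the case of unit costs and $0/1$ utilities is \emph{generalized min-sum set cover}. Its first approximation ratio was logarithmic in the largest threshold \citep{AGY09}. \citet{BGK10} removed the logarithm by rounding a linear program with knapsack-cover inequalities, and the constant has since been reduced to $4.509$ \citep{BZ26}.

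With uncertainty, the logarithm has remained. \citet{INZ16} give an $O(\log(1/\varepsilon))$-approximation to the optimal adaptive policy for submodular utilities, where $\varepsilon$ is the smallest positive marginal utility as a fraction of the threshold. For submodular utilities this is tight \citep{AG11}. For additive utilities with integer thresholds at most $H$, it gives $O(\log H)$, which can be as large as the bit length of the input. Neither existing approach closes the gap. The greedy rule behind the logarithmic bound does lose a logarithmic factor on additive instances (Example~\ref{ex:greedy}). The linear programming algorithms produce a fixed order, and every fixed order can be worse than the best adaptive policy by a factor linear in the number of users (Example~\ref{ex:adaptive}).

The question is thus whether a constant ratio survives the introduction of uncertainty. We show that it does. Our main tool comes from voting: it is the remaining-budget comparison with which \citet{NT26} prove full justified representation up to one project in participatory budgeting.

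\subsection{Our Contributions}

We allow arbitrary positive costs and weights, and independent item states with arbitrary finite distributions. The utilities that different users receive from one item may be correlated in any way. All guarantees are relative to the optimal adaptive policy.

\begin{enumerate}
\item We give a deterministic polynomial-time $36$-approximation for additive utilities (Theorem~\ref{thm:main}). The ratio improves to $27$ for $0/1$ utilities. It is optimal up to the value of the constant, since a ratio below $4$ is NP-hard to achieve even for deterministic items \citep{FLT04}.

\item We give a $63$-approximation for minimizing the expected weighted time to evaluate linear threshold queries over shared independent variables (Theorem~\ref{thm:queries}). Coefficients may have either sign. Conjunctions of shared filters and $k$-of-$n$ queries are special cases.

\item If each user must meet up to $d$ additive requirements, we approximate the $p$-th moment of the waiting time within $(O(p\log 2d))^p$ (Theorem~\ref{thm:moments}). The magnitudes of the utilities do not appear in this bound.
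\end{enumerate}

\paragraph{From participatory budgeting to adaptive ranking.}
Three obstacles stand between the voting rule and our policy. First, the rule's guarantee holds only up to one project, whereas a user who is slightly short of her threshold is still waiting. We repair this with a \emph{closing offer}: a user offers her entire initial budget for any outcome that satisfies her. She makes such a payment at most once. Second, an item must be bought before its utilities are known, and the set of items probed by the optimal policy is itself random. We let payments depend on the item's state and balance them against its price only in expectation. This suffices because the optimal policy must also commit to an item before seeing its state. Third, there is no given budget. We run the rule in rounds with geometrically growing time scales, and set each price in proportion to the weight of the users still waiting.

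\subsection{Related Work}

Min-sum set cover is the deterministic case in which one relevant item satisfies a user. Greedy achieves ratio $4$, which is best possible unless $\mathrm{P}=\mathrm{NP}$ \citep{FLT04}. \citet{AGY09} introduced general thresholds. The constant of \citet{BGK10} was improved by \citet{SW11}, \citet{ISZ14}, \citet{BBFT21}, and \citet{BZ26}. On deterministic instances with unit costs and $0/1$ utilities, the last three of these ratios are better than ours. Our contribution concerns random items.

The closest work is that of \citet{INZ16}, who extend the submodular ranking algorithm of \citet{AG11} to independent random items. \citet{ACN22} treat adaptive-submodular functions and higher moments, again with a logarithmic dependence on the range of the utilities. Constant ratios were known in two narrower situations. \citet{GK11} obtain ratio $4$ for an adaptive min-sum objective that credits partial coverage; this includes users who need a single success. \citet{DHK16} obtain ratio $3$ for evaluating a single linear threshold function. They also study the total cost of evaluating several such functions, with ratios that depend on the coefficients or on the number of functions. \citet{GV06} study stochastic covering and its adaptivity gaps.

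Our policy builds on budget-based voting rules. Payments proportional to utility come from the Method of Equal Shares \citep{PPS21}, and dividing a budget by the remaining requirement is due to \citet{Ai26}. \citet{Teh26} turned this into Residual-Budget Greedy, and \citet{NT26} extended it to additive utilities. Our Lemma~\ref{lem:budget} is the single-voter, integral form of their remaining-budget comparison, supplemented by closing offers. Geometric time scales are a standard device for latency objectives \citep{BCCPRS94}, and our recurrence between rounds is of the kind used by \citet{INZ16}. The use of independence in Lemma~\ref{lem:price} is also standard in stochastic covering. The new ingredient is a residual-budget round with state-dependent payments and closing offers, together with its guarantee against adaptive policies.

\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} has a set $C$ of $m$ \emph{items} and a set $N$ of $n$ \emph{users}. Item $c$ has a cost $\cost(c)>0$ and a random \emph{state} $X_c$ with finite support. The states are independent, and their distributions are given explicitly. We write $X_{-c}$ for the states of all items other than $c$. User $i$ has a \emph{weight} $w_i>0$, a \emph{threshold} $h_i>0$, and a utility $u_i(c,x)\ge0$ for item $c$ in state $x$. For $T\subseteq C$, let $u_i(T)=\sum_{c\in T}u_i(c,X_c)$ and $\cost(T)=\sum_{c\in T}\cost(c)$. Put $W=\sum_i w_i$ and $L=\cost(C)$. All numbers are rationals given in binary.

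A \emph{policy} probes the items one at a time. Probing $c$ takes $\cost(c)$ units of time and reveals $X_c$. Each choice may depend on all states revealed so far.

\begin{definition}[Cover time]
User $i$ is \emph{satisfied} once the set $P$ of probed items has $u_i(P)\ge h_i$. Her \emph{cover time} $\cov_i$ is the time at which this first happens, or $L$ if it never does. The \emph{objective} of a policy is $\E[\sum_i w_i\cov_i]$.
\end{definition}

A randomized policy is a mixture of deterministic ones, so some deterministic policy is optimal. Fix one, with cover times $\cov_i^*$ and objective $\OPT$. We may assume that it eventually probes every item. For $s\ge0$, let $T(s)$ be the set of items that it has finished probing by time $s$, and let
\[
 r^*(s)=\sum_i w_i\Pr[\cov_i^*>s].
\]
We always have $\cost(T(s))\le s$. If $\cov_i^*\le s<L$, then $u_i(T(s))\ge h_i$.

\begin{definition}[Non-anticipating set]
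A random set $T\subseteq C$ is \emph{non-anticipating} if, for every item $c$, the event $c\in T$ is determined by $X_{-c}$.
\end{definition}

The set $T(s)$ is non-anticipating. Indeed, $X_{-c}$ determines everything that the optimal policy does before probing $c$, and hence the time at which that probe finishes.

Later sections give a user several thresholds, so it is convenient to separate thresholds from users. A \emph{requirement} $q$ consists of nonnegative additive utilities $u_q$ and a threshold $h_q>0$. Given the probed set $P$, its \emph{remaining need} is $a_q=h_q-u_q(P)$. It is \emph{open} if $a_q>0$ and \emph{met} otherwise. In the basic problem, each user has exactly one requirement.

\paragraph{Residual-Budget Greedy.}
In the rule of \citet{NT26}, a voter with remaining budget $b$ and remaining need $a$ offers $\min\{b,bu/a\}$ for a project of utility $u$. A project is bought when the offers cover its cost. Only the cost is collected, so voters may pay less than they offer. To analyze the rule, fix a set $T$ that would meet the voter's need, and let $t$ be her utility for the part of $T$ not yet bought. While she remains below her target, the quantity $bt/a$ decreases by no more than her payments for projects in $T$. Purchases outside $T$ therefore never weaken her offers for $T$.

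\section{A Residual-Budget Round for Random Items}
\label{sec:round}

A \emph{round} starts at some point in the execution of a deterministic policy. Its parameters are a set $Q$ of open requirements, an \emph{initial budget} $\beta_q>0$ for each $q\in Q$, and a \emph{price} $\pi>0$ per unit of cost. They may depend on the states observed earlier. If $Q$ is empty, we put $\pi=0$ and the round does nothing.

Each requirement has a remaining budget $b_q$, initially $\beta_q$. For an unprobed item $c$ in state $x$, an open requirement $q\in Q$ offers
\begin{equation}
 o_q(c,x)=
 \begin{cases}
 b_q\,u_q(c,x)/a_q, & u_q(c,x)<a_q,\\
 \beta_q, & u_q(c,x)\ge a_q.
 \end{cases}
 \label{eq:offer}
\end{equation}
Met requirements offer zero. The second case is the closing offer. It may exceed the remaining budget, and Example~\ref{ex:closing} shows that it cannot be replaced by $b_q$. An item $c$ is \emph{affordable} if
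\[
 \sum_x\Pr[X_c=x]\sum_{q\in Q}o_q(c,x)\ge\pi\cost(c).
\]
For an affordable item, we can choose payments $p_q(c,x)$ that satisfy
\begin{equation}
 0\le p_q(c,x)\le o_q(c,x),
 \qquad
 \sum_x\Pr[X_c=x]\sum_{q\in Q}p_q(c,x)=\pi\cost(c).
 \label{eq:pay}
\end{equation}
Any deterministic choice works; Appendix~\ref{app:time} specifies one. The payments are fixed before the item is probed. They are only an accounting device for choosing items.

\begin{algorithm}[ht]
\caption{One residual-budget round}
\label{alg:round}
\begin{algorithmic}[1]
\Require Probed set $P$ with its states, open requirements $Q$, budgets $\beta_q$, price $\pi$
\State $b_q\gets\beta_q$ for each $q\in Q$
\While{some $c\notin P$ is affordable}
 \State Take the first such $c$ in a fixed order, and choose payments satisfying \eqref{eq:pay}
 \State Probe $c$; set $P\gets P\cup\{c\}$; each $q\in Q$ pays $p_q(c,X_c)$
 \State $b_q\gets b_q-p_q(c,X_c)$ for each $q\in Q$ that is still open
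\EndWhile
\end{algorithmic}
\end{algorithm}

Let $K$ be the total cost of the items probed in the round. Let $Q^{\mathrm{met}}$ and $Q^{\mathrm{open}}$ be the requirements of $Q$ that are met and open at its end. Expectations below are over all states, including those observed before the round.

\begin{theorem}
\label{thm:round}
Every round has the following two properties.
\begin{enumerate}[(i)]
\item $\displaystyle \E[\pi K]\le\E\Big[\sum_{q\in Q}\beta_q+\sum_{q\in Q^{\mathrm{met}}}\beta_q\Big]$.
\item For every non-anticipating set $T$,
$\displaystyle\ \E\Big[\sum_{q\in Q^{\mathrm{open}}:\,u_q(T)\ge h_q}\beta_q\Big]\le\E[\pi\cost(T)]$.
\end{enumerate}
\end{theorem}

Part (i) says that the round is short. Part (ii) says that a cheap adaptive policy can meet only a small part of what the round leaves open. To prove (ii), we count the money directed at $T$ in two ways. Every open requirement that $T$ would meet directs at least its initial budget at $T$. On the other hand, no item attracts more than its price in expectation.

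For the two lemmas, let $P$ be the probed set at the end of the round, and let $P'\subseteq P$ be the items probed during the round. Define the \emph{contribution} of $q$ to $c$ by
\[
 \xi_{qc}=
 \begin{cases}
 p_q(c,X_c), & c\in P',\\
 o_q(c,X_c), & c\notin P,\\
 0, & c\in P\setminus P',
 \end{cases}
\]
where the offers in the second case are those at the end of the round. Put $\xi_c=\sum_{q\in Q}\xi_{qc}$. The policy has not seen the states of items outside $P$; they are used only in the analysis.

\begin{lemma}[Remaining-budget comparison]
\label{lem:budget}
Fix the states of all items. If $q\in Q^{\mathrm{open}}$ and $T\subseteq C$ satisfies $u_q(T)\ge h_q$, then $\sum_{c\in T}\xi_{qc}\ge\beta_q$.
\end{lemma}

\begin{proof}
Since $q$ stays open, each of its payments is for an item of utility $u<a_q$ and has size $p\le b_qu/a_q$. Thus $b_q$ stays nonnegative, and
\[
 \frac{b_q-p}{a_q-u}\ge\frac{b_q}{a_q}.
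\]
The ratio $b_q/a_q$ therefore never decreases during the round. From now on, let $a_q$ and $b_q$ denote the final values, and put $\lambda=b_q/a_q$. Then $\xi_{qc}\le\lambda u_q(c,X_c)$ for every $c\in P'$. Additivity gives
\[
 u_q(T\setminus P)\ge h_q-u_q(T\cap P)=a_q+u_q(P\setminus T)\ge a_q+u_q(P'\setminus T).
\]
The initial budget is the remaining budget plus all payments, so
\begin{equation}
\begin{aligned}
 \beta_q&=\lambda a_q+\sum_{c\in P'\setminus T}\xi_{qc}+\sum_{c\in P'\cap T}\xi_{qc}\\
 &\le\lambda\big(a_q+u_q(P'\setminus T)\big)+\sum_{c\in P'\cap T}\xi_{qc}
 \le\lambda\,u_q(T\setminus P)+\sum_{c\in P'\cap T}\xi_{qc}.
\end{aligned}
\label{eq:compare}
\end{equation}
If some $c\in T\setminus P$ has $u_q(c,X_c)\ge a_q$, then $\xi_{qc}=\beta_q$, and the claim follows because contributions are nonnegative. Otherwise $\sum_{c\in T\setminus P}\xi_{qc}=\lambda u_q(T\setminus P)$, and the claim follows from \eqref{eq:compare}.
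\end{proof}

\begin{lemma}[Expected contribution to an item]
\label{lem:price}
For every item $c$, the event $c\in P'$ is determined by $X_{-c}$, and
\[
 \E[\xi_c\mid X_{-c}]\le\cost(c)\,\E[\pi\mid X_{-c}].
\]
On the event $c\in P'$, the price $\pi$ is determined by $X_{-c}$ and equality holds.
\end{lemma}

\begin{proof}
Fix $X_{-c}$. By independence, $X_c$ still has its original distribution. The execution does not depend on $X_c$ until $c$ has been probed. Hence $X_{-c}$ determines whether $c$ is probed before the round, during it, or not by its end.

In the first case, $\xi_c=0$. In the second, the price and the functions $p_q(c,\cdot)$ are chosen before $X_c$ is seen, so \eqref{eq:pay} gives $\E[\xi_c\mid X_{-c}]=\pi\cost(c)$. In the third, the price and the final offers $o_q(c,\cdot)$ do not depend on $X_c$. If $Q$ is empty, then $\xi_c=0$. Otherwise $c$ is not affordable when the round ends, so $\E[\xi_c\mid X_{-c}]<\pi\cost(c)$.
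\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The equality in Lemma~\ref{lem:price} gives $\E[\pi K]=\E[\sum_{c\in P'}\xi_c]$, which is the expected total payment. The payments of $q$ that leave it open are deducted from a budget that stays nonnegative, so they total at most $\beta_q$. If $q$ is met, it makes one further payment, of at most $\beta_q$. This proves (i).

For (ii), apply Lemma~\ref{lem:budget} in each realization and sum over the requirements. The left-hand side of (ii) is then at most $\E[\sum_{c\in T}\xi_c]$. Since the event $c\in T$ is determined by $X_{-c}$, Lemma~\ref{lem:price} gives
\[
 \E\Big[\sum_{c\in T}\xi_c\Big]
 =\sum_{c\in C}\E\big[\mathbf 1_{c\in T}\,\E[\xi_c\mid X_{-c}]\big]
 \le\sum_{c\in C}\cost(c)\,\E[\mathbf 1_{c\in T}\,\pi]
 =\E[\pi\cost(T)].\qedhere
\]
\end{proof}

Collecting only the price is essential here. If requirements paid their full offers, a cheap item of $T$ could absorb most of their budgets, and Lemma~\ref{lem:price} would fail.

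\section{A Constant-Factor Policy}
\label{sec:main}

Let $\theta_0=\min_c\cost(c)$ and $\theta_j=(3/2)^j\theta_0$. Let $J$ be the least index with $\theta_J\ge3L$. The policy runs one round for each time scale below $\theta_J$ and renews the budgets every time.

\begin{algorithm}[ht]
\caption{Adaptive Residual-Budget Greedy}
\label{alg:main}
\begin{algorithmic}[1]
\For{$j=0,1,\dots,J-1$}
 \State Let $R_j$ be the total weight of the unsatisfied users
 \State Run Algorithm~\ref{alg:round} on their requirements, with $\beta_i=w_i$ and $\pi=R_j/\theta_j$
\EndFor
\State Probe all remaining items \Comment{round $J$}
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:main} has a polynomial-time implementation, and its objective is at most $36\,\OPT$. If all utilities lie in $\{0,1\}$ and all thresholds are integers, replacing $\beta_q$ by $b_q$ in \eqref{eq:offer} gives objective at most $27\,\OPT$.
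\end{theorem}

Let $R_J$ be the unsatisfied weight at the start of round $J$, put $R_{J+1}=0$, and write $r_j=\E[R_j]$. Thus $r_0=W$. Round $j$ lasts about $\theta_j$, so the objective is governed by
\[
 A=\sum_{j=0}^J\theta_jr_j.
\]
We first show that each round either shrinks the waiting weight or keeps pace with the optimal policy. We then sum over the rounds.

\begin{lemma}[Progress in one round]
\label{lem:progress}
For $0\le j<J$, we have $r_{j+1}\le r^*(\theta_j/3)+r_j/3$.
\end{lemma}

\begin{proof}
Put $s=\theta_j/3$, so that $s<L$. The users with $\cov_i^*>s$ have expected total weight $r^*(s)$. Every other user has $u_i(T(s))\ge h_i$. By Theorem~\ref{thm:round}(ii), those among them who are unsatisfied after round $j$ have expected total weight at most $\E[(R_j/\theta_j)\cost(T(s))]\le r_j/3$.
\end{proof}

\begin{lemma}[Summation over the rounds]
\label{lem:sum}
The inequalities of Lemma~\ref{lem:progress} imply $A\le27\,\OPT-4\theta_0W$.
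\end{lemma}

\begin{proof}
For $x\ge\theta_0$, let $k$ be the largest integer with $\theta_k<3x$. Then $\sum_{j=0}^k\theta_j=3\theta_k-2\theta_0\le9x-2\theta_0$. Every cover time is at least $\theta_0$. Taking $x=\cov_i^*$, multiplying by $w_i$, summing, and taking expectations gives
\[
 \sum_{j\ge0}\theta_j\,r^*(\theta_j/3)\le9\,\OPT-2\theta_0W.
\]
Consequently,
\[
 A=\theta_0W+\frac32\sum_{j<J}\theta_jr_{j+1}
 \le\theta_0W+\frac32\big(9\,\OPT-2\theta_0W\big)+\frac A2.
\]
The sum $A$ is finite, and rearranging proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_j$ be the cost of round $j$. A user waits during a round only if she is unsatisfied at its start, so $\sum_iw_i\cov_i\le\sum_{j\le J}R_jK_j$. For $j<J$, the initial budgets total $R_j$, and those of the requirements met in the round total $R_j-R_{j+1}$. Multiplying Theorem~\ref{thm:round}(i) by $\theta_j$ gives
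\begin{equation}
 \E[R_jK_j]\le\theta_j(2r_j-r_{j+1}).
 \label{eq:roundcost}
\end{equation}
This also holds for $j=J$, because $K_J\le L\le\theta_J$ and $r_{J+1}=0$. Since $\sum_{j\le J}\theta_jr_{j+1}=\frac23(A-\theta_0W)$, the objective is at most
\[
 2A-\frac23(A-\theta_0W)=\frac43A+\frac23\theta_0W\le36\,\OPT
\]
by Lemma~\ref{lem:sum}.

Now consider $0/1$ utilities and integer thresholds. For an open requirement, $u_q(c,x)\ge a_q$ forces $u_q(c,x)=a_q=1$. The modified offer is therefore $b_qu_q(c,x)/a_q$ in both cases of \eqref{eq:offer}. In Lemma~\ref{lem:budget}, we then always have $\sum_{c\in T\setminus P}\xi_{qc}=\lambda u_q(T\setminus P)$, so that lemma and Theorem~\ref{thm:round}(ii) remain valid. Each requirement now pays at most $\beta_q$ in total. Hence $\E[R_jK_j]\le\theta_jr_j$, and the objective is at most $A\le27\,\OPT$.

Appendix~\ref{app:time} bounds the running time.
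\end{proof}

\section{Evaluating Linear Threshold Queries}
\label{sec:queries}

A query is answered as soon as its value is known, whether that value is true or false. To model this, give user $i$ rational values $v_i(c,x)$ of either sign and a rational bound $\tau_i$. Her \emph{query} asks whether $\sum_{c\in C}v_i(c,X_c)\ge\tau_i$. It is \emph{resolved} when the answer is the same for all possible states of the unprobed items. In this section, $\cov_i$ is the time at which query $i$ is resolved. For Boolean variables, combining the utility function of \citet{DHK16} with the algorithm of \citet{INZ16} gives a ratio logarithmic in the size of the integer coefficients.

\begin{theorem}
\label{thm:queries}
There is a deterministic polynomial-time policy for evaluating linear threshold queries whose expected total weighted resolution time is at most $63\,\OPT$.
\end{theorem}

\begin{proof}
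Following \citet{DHK16}, we track the evidence for the two answers separately. Scale the values and bounds to integers. Let $\underline v_i(c)$ and $\overline v_i(c)$ be the smallest and largest values of $v_i(c,\cdot)$ on the support of $X_c$. Given the probed set $P$, query $i$ is known to be true exactly when
\[
 \sum_{c\in P}\big(v_i(c,X_c)-\underline v_i(c)\big)\ge\tau_i-\sum_{c\in C}\underline v_i(c).
\]
It is known to be false exactly when
\[
 \sum_{c\in P}\big(\overline v_i(c)-v_i(c,X_c)\big)\ge\sum_{c\in C}\overline v_i(c)-\tau_i+1.
\]
If either right-hand side is at most zero, the query is resolved at time zero under every policy, and we discard it. Otherwise these are two requirements with nonnegative additive utilities. The query is resolved exactly when one of them is met, and they are never both met.

Run Algorithm~\ref{alg:main} with $R_j$ equal to the weight of the unresolved queries. In each round, give both requirements of each such query the initial budget $w_i$, and keep the price $R_j/\theta_j$. If query $i$ is unresolved after round $j$ and $\cov_i^*\le\theta_j/3$, then one of its open requirements is met by $T(\theta_j/3)$. The proof of Lemma~\ref{lem:progress} therefore applies, and so does Lemma~\ref{lem:sum}.

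The initial budgets in round $j$ total $2R_j$, and those of the requirements met in it total $R_j-R_{j+1}$. Thus \eqref{eq:roundcost} becomes $\E[R_jK_j]\le\theta_j(3r_j-r_{j+1})$. The objective is at most $\frac73A+\frac23\theta_0W\le63\,\OPT$.
\end{proof}

\section{Several Requirements and Higher Moments}
\label{sec:moments}

Suppose now that each user has at most $d$ requirements and is satisfied when all of them are met. Her cover time is again $L$ if this never happens. For an integer $p\ge1$, let $\OPT_p$ be the minimum of $\E[\sum_iw_i\cov_i^p]$ over adaptive policies. Larger values of $p$ put more emphasis on long waits.

\begin{theorem}
\label{thm:moments}
Let $\ell=\lfloor\log_2d\rfloor+1$. There is a deterministic policy, running in time polynomial in $p$ and the input length, such that
\[
 \E\Big[\sum_iw_i\cov_i^p\Big]\le14\,\big(2048\,\ell\,(2p+1)\big)^p\,\OPT_p.
\]
\end{theorem}

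The policy makes two changes to Algorithm~\ref{alg:main}. A user divides her budget equally among her open requirements, and each time scale is used for $2\ell$ rounds. Theorem~\ref{thm:round}(ii) then shows that few users fail to halve their number of open requirements in a round, apart from those whom the optimal policy also leaves waiting. In addition, a round is interrupted if it becomes too long. This gives a deterministic bound on the elapsed time, which is what higher moments need. The proof is in Appendix~\ref{app:moments}; we have not optimized the constants.

Neither parameter can be removed unless $\mathrm{P}=\mathrm{NP}$. With one user, deterministic items, and $p=1$, the problem contains set cover on $d$ elements, which is NP-hard to approximate within $(1-\delta)\ln d$ for any fixed $\delta>0$ \citep{DS14}. With $d=1$, it contains $\ell_p$-norm set cover, whose norm is NP-hard to approximate within any factor below $(p+1)^{1+1/p}$ \citep{BBFT21}.

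\section{Discussion}
\label{sec:discussion}

For additive utilities, random items do not force the logarithmic loss of submodular ranking. A user's remaining budget records how much her progress has already cost. This record lets one round be compared with an entire adaptive policy, regardless of the number of steps that the user needs to reach her threshold.

Two questions remain. First, the optimal ratio in the basic problem lies between $4$ and $36$, and we do not determine it. Second, \citet{INZ16} consider a stochastic form of generalized min-sum set cover in which each item realizes an element of a ground set and a user needs $k$ \emph{distinct} elements from her own set. When no two items can realize the same element, Theorem~\ref{thm:main} replaces their $O(\log k)$ ratio by $27$. When repetitions are possible, the utilities are not additive and Lemma~\ref{lem:budget} does not apply. We leave that case open.

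\begin{thebibliography}{99}
\small

\bibitem[Ai(2026)]{Ai26}
Y.~Ai. Full justified representation under Hare and Droop quotas in polynomial time. Preprint, 2026.

\bibitem[Al-Thani et~al.(2022)]{ACN22}
H.~Al-Thani, Y.~Cui, and V.~Nagarajan. Minimum cost adaptive submodular cover. arXiv:2208.08351, 2022.

\bibitem[Azar and Gamzu(2011)]{AG11}
Y.~Azar and I.~Gamzu. Ranking with submodular valuations. In \emph{SODA}, 2011.

\bibitem[Azar et~al.(2009)]{AGY09}
Y.~Azar, I.~Gamzu, and X.~Yin. Multiple intents re-ranking. In \emph{STOC}, 2009.

\bibitem[Bansal et~al.(2021)]{BBFT21}
N.~Bansal, J.~Batra, M.~Farhadi, and P.~Tetali. Improved approximations for min sum vertex cover and generalized min sum set cover. In \emph{SODA}, 2021.

\bibitem[Bansal et~al.(2010)]{BGK10}
N.~Bansal, A.~Gupta, and R.~Krishnaswamy. A constant factor approximation algorithm for generalized min-sum set cover. In \emph{SODA}, 2010.

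\bibitem[Bhangale and Zhang(2026)]{BZ26}
A.~Bhangale and Y.~Zhang. A $4.509$-approximation algorithm for generalized min sum set cover. arXiv:2605.10031, 2026.

\bibitem[Blum et~al.(1994)]{BCCPRS94}
A.~Blum, P.~Chalasani, D.~Coppersmith, B.~Pulleyblank, P.~Raghavan, and M.~Sudan. The minimum latency problem. In \emph{STOC}, 1994.

\bibitem[Deshpande et~al.(2016)]{DHK16}
A.~Deshpande, L.~Hellerstein, and D.~Kletenik. Approximation algorithms for stochastic submodular set cover with applications to Boolean function evaluation and min-knapsack. \emph{ACM Transactions on Algorithms}, 12(3), 2016. See also arXiv:1303.0726.

\bibitem[Dinur and Steurer(2014)]{DS14}
I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem[Feige et~al.(2004)]{FLT04}
U.~Feige, L.~Lov\'asz, and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica}, 40(4), 2004.

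\bibitem[Goemans and Vondr\'ak(2006)]{GV06}
M.~Goemans and J.~Vondr\'ak. Stochastic covering and adaptivity. In \emph{LATIN}, 2006.

\bibitem[Golovin and Krause(2011)]{GK11}
D.~Golovin and A.~Krause. Adaptive submodularity: Theory and applications in active learning and stochastic optimization. \emph{Journal of Artificial Intelligence Research}, 42, 2011.

\bibitem[Im et~al.(2016)]{INZ16}
S.~Im, V.~Nagarajan, and R.~van der Zwaan. Minimum latency submodular cover. \emph{ACM Transactions on Algorithms}, 13(1), 2016.

\bibitem[Im et~al.(2014)]{ISZ14}
S.~Im, M.~Sviridenko, and R.~van der Zwaan. Preemptive and non-preemptive generalized min sum set cover. \emph{Mathematical Programming}, 145, 2014.

\bibitem[Neoh and Teh(2026)]{NT26}
T.~Y. Neoh and N.~Teh. Strengthening proportionality in participatory budgeting with additive utilities. arXiv:2609.08888, 2026.

\bibitem[Peters et~al.(2021)]{PPS21}
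D.~Peters, G.~Pierczy\'nski, and P.~Skowron. Proportional participatory budgeting with additive utilities. In \emph{NeurIPS}, 2021.

\bibitem[Skutella and Williamson(2011)]{SW11}
M.~Skutella and D.~P. Williamson. A note on the generalized min-sum set cover problem. \emph{Operations Research Letters}, 39(6), 2011.

\bibitem[Teh(2026)]{Teh26}
N.~Teh. Strengthening full justified representation: Efficient verification and computation. arXiv:2608.11500, 2026.

\end{thebibliography}

\appendix

\section{Polynomial-Time Implementation}
\label{app:time}

Algorithm~\ref{alg:main} has $O(1+\log(L/\theta_0))$ rounds and probes at most $m$ items in total. An affordability test evaluates one offer for each requirement and each state of the item. It remains to choose the payments so that the numbers stay short.

Scale all utilities and thresholds to integers, and write every probability as $\Pr[X_c=x]=n_{cx}/M$ with a common denominator $M$. These integers have polynomial bit length. To pay for $c$, go through the pairs $(q,x)$ in a fixed order. Set $p_q(c,x)=o_q(c,x)$ as long as the accumulated expected payment stays at most $\pi\cost(c)$. The first pair that would exceed this amount, if any, pays exactly what is needed to reach it. Later pairs pay zero. These payments satisfy \eqref{eq:pay}.

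Let $\Delta$ be a common denominator of all $b_q$, all $\beta_q$, and all $\pi\cost(c)$. At the start of a round, $\Delta$ can be chosen with polynomial bit length. Every offer is an integer multiple of $1/(\Delta\prod_qa_q)$, where the product is over the open requirements. The one partial payment requires a further division by some $n_{cx}\le M$. Thus a probe multiplies $\Delta$ by at most $M\prod_qh_q$, which adds polynomially many bits. Since $0\le b_q\le\beta_q$, the numerators are short as well.

The same argument applies to the policies of Theorems~\ref{thm:queries} and~\ref{thm:moments}. The latter has $O(\ell p(1+\log(L/\theta_0)))$ rounds.

\section{Proof of Theorem~\ref{thm:moments}}
\label{app:moments}

Here $\cov_i^*$, $T(s)$, and $r^*(s)$ refer to a deterministic policy attaining $\OPT_p$. If $\cov_i^*\le s<L$, then $T(s)$ meets all requirements of user $i$.

\paragraph{The policy.}
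Let $\gamma=1+1/(2p)$, so that $3/2\le\gamma^p<2$. Put $s_j=\gamma^j\min_c\cost(c)$, and let $J$ be the least index with $s_J\ge L$. For $j<J$, \emph{epoch} $j$ consists of $2\ell$ rounds with time scale $\theta=32s_j$. Epoch $J$ probes all remaining items.

At the start of a round, let $R$ be the unsatisfied weight, and let $D_i\ge1$ be the number of open requirements of an unsatisfied user $i$. Give each of these requirements the budget $w_i/D_i$, so that the budgets total $R$. Run Algorithm~\ref{alg:round} with price $\pi=R/\theta$. \emph{Interrupt} the round just before any probe that would take its cost above $32\theta$.

Let $r_j$ be the expected unsatisfied weight at the start of epoch $j$.

\paragraph{One round.}
Consider a round in epoch $j<J$. Call user $i$ \emph{stalled} if she is unsatisfied at its start, $\cov_i^*\le s_j$, and at least $D_i/2$ of her requirements are open at its end.

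First suppose that this round is allowed to finish without interruption, and let $K$ be its cost. The open requirements of a stalled user have total initial budget at least $w_i/2$, and $T(s_j)$ meets them all. By Theorem~\ref{thm:round}(ii), the expected stalled weight is at most $2s_j\E[\pi]=\E[R]/16$.

The actual round differs from the uninterrupted one only when $K>32\theta$. By Theorem~\ref{thm:round}(i),
\[
 \E[R\,\mathbf 1_{K>32\theta}]\le\frac{\E[\pi K]}{32}\le\frac{\E[R]}{16}.
\]
The expected stalled weight in the actual round is therefore at most $\E[R]/8\le r_j/8$.

\paragraph{One epoch.}
Suppose that $\cov_i^*\le s_j$ and that user $i$ is unsatisfied after epoch $j$. In every round in which she is not stalled, her number of open requirements falls below half its previous value. This number starts at most $d$ and stays at least one, so there are fewer than $\ell$ such rounds. She is thus stalled in at least $\ell$ of the $2\ell$ rounds. It follows that these users have expected total weight at most $2\ell(r_j/8)/\ell=r_j/4$, and
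\begin{equation}
 r_{j+1}\le r^*(s_j)+r_j/4.
 \label{eq:epoch}
\end{equation}

\paragraph{Summation.}
Epoch $j<J$ costs at most $2\ell\cdot32\cdot32s_j=2048\ell s_j$, and epoch $J$ costs at most $s_J$. Since $\sum_{k\le j}s_k\le(2p+1)s_j$, epoch $j$ ends by time $2048\ell(2p+1)s_j$. Each user's cover time is at most the end of the last epoch that she starts unsatisfied. Hence
\[
 \E\Big[\sum_iw_i\cov_i^p\Big]\le\big(2048\ell(2p+1)\big)^pA_p,
 \qquad\text{where }A_p=\sum_{j=0}^Js_j^pr_j.
\]
For every $x>0$, we have $\sum_{j:s_j<x}s_j^p\le x^p/(1-\gamma^{-p})\le3x^p$. This gives $\sum_js_j^pr^*(s_j)\le3\,\OPT_p$. Also $s_0^pr_0\le\OPT_p$, because every cover time is at least $s_0$. Using \eqref{eq:epoch} and $\gamma^p<2$, we obtain
\[
 A_p\le s_0^pr_0+2\sum_{j<J}s_j^p\big(r^*(s_j)+r_j/4\big)\le7\,\OPT_p+\frac{A_p}2.
\]
Thus $A_p\le14\,\OPT_p$, which proves the theorem.\qed

\section{Examples}
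\label{app:examples}

\begin{example}[The standard greedy rule loses a logarithmic factor]
\label{ex:greedy}
On deterministic items, the rule of \citet{AG11} and \citet{INZ16} probes an item maximizing the score $\sum_iw_i\min\{1,u_i(c)/a_i\}/\cost(c)$, where the sum is over unsatisfied users. Take $n$ users of weight one and threshold $n$. There are $n$ shared items of cost one, each giving utility one to everybody, so $\OPT\le n^2$. For $1\le j,a\le n$, a private item $(j,a)$ costs $n/(n+ja)$ and gives utility one to user $j$ alone.

Suppose that users $1,\dots,j-1$ have need $n$, all users above $j$ are satisfied, and user $j$ has need $a$ with private items $(j,1),\dots,(j,a)$ left. Her cheapest private item is $(j,a)$, with score $1/a+j/n$. A shared item has score $1/a+(j-1)/n$, and the private items of other users have score at most $j/n$. By induction, the rule serves users $n,n-1,\dots,1$ in turn, using only private items. Its objective is
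\[
 \sum_{j=1}^nj\sum_{a=1}^n\frac n{n+ja}
 \ge n\sum_{j=1}^n\ln\frac{n+j(n+1)}{n+j}
 \ge n\sum_{j=1}^n\ln\frac{j+1}2
 =n^2(\ln n-O(1)).
\]
\end{example}

\begin{example}[A fixed order is not enough]
\label{ex:adaptive}
This is a variant of familiar adaptivity gap examples for stochastic covering \citep{GV06}. Take $n$ users of weight one and threshold one. Each has two private items. The first costs one and satisfies her with probability $1-1/n$. The second costs $n^2$ and always satisfies her.

An adaptive policy can probe all cheap items and then the expensive items of the $F$ users who remain. Since $\E[F]=1$ and $\E[F^2]\le2$, its objective is at most $n^2+n^2\,\E[F(F+1)/2]\le\frac52n^2$. In a fixed order, the owner of the $j$-th expensive item waits at least $jn^2$ with probability at least $1/n$. The objective is then at least $n^2(n+1)/2$.
\end{example}

\begin{example}[Why closing offers are needed]
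\label{ex:closing}
Consider deterministic items, price $\pi=1$, and one requirement with $\beta=1$ and threshold $2^k$, where $k\ge2$. For $1\le j\le k$, item $g_j$ has utility $2^{k-j}$ and cost $2^{-j}$. A last item $f$ has utility $2^k$ and cost $2^{1-k}$.

Suppose that offers are capped at the remaining budget, as in the voting rule. The round probes $g_1,\dots,g_k$ in order, and each purchase halves both the need and the budget. The need is then one and the budget is $2^{-k}$, so $f$ is not affordable. The requirement stays open, although $T=\{f\}$ meets it at cost $2^{1-k}$. Theorem~\ref{thm:round}(ii) thus fails for capped offers by a factor of $2^{k-1}$. With \eqref{eq:offer}, the offer for $f$ remains one, and the round meets the requirement.
\end{example}

\end{document}
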